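\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\seg}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}

\title{Index data and summability for subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every subshift $X$ and every $p>1$, we determine which $K$-homology classes of $C(X)\times\Z$ are represented by a $p$-summable spectral triple on the algebra generated by the locally constant functions and the shift. A class is described by an integer-valued finitely additive measure, and the criterion is the convergence of a series formed from its values on cylinder sets. The triples can be chosen so that their Connes metric induces the weak-$*$ topology on the state space of the crossed product.

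For a Sturmian subshift, every non-zero even class has dimension two. For a primitive substitution, the dimensions are given by the eigenvalues of its matrix, and can be transcendental. For an irreducible shift of finite type, every dimension in $[1,\infty]$ occurs.
\end{abstract}

\section{Introduction}

A spectral triple, in the sense of Connes~\cite{Co89,Co94}, is made of a $*$-algebra of bounded operators on a Hilbert space and a self-adjoint operator $D$ with compact resolvent, whose commutators with the algebra are bounded. Like the Dirac operator of a closed manifold, it is meant to carry three things at once. The eigenvalues give a dimension: the triple is $p$-summable when $(1+D^2)^{-p/2}$ has finite trace. The commutators give a distance between states. Finally, $D$ has a class in $K$-homology, which records its index data.

Let $X$ be a subshift, with shift map $\sigma$. The crossed product $A=C(X)\times\Z$ has a canonical dense subalgebra $A_\infty$, generated by the locally constant functions and the unitary $u$ implementing $\sigma$. Julien and Putnam~\cite{JP16} built a spectral triple on $A_\infty$ from an invariant measure $\mu$, related its summability to the complexity of $X$, and studied its metric. They point out that their operator $D_X$ is positive, so that the third ingredient is missing. This leaves open which $K$-homology classes can be represented on $A_\infty$, and in what dimension.

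We answer this question for all subshifts and all classes. The dimension of a class is again governed by a count of words, but each word is now weighted by the absolute value of an index. This weighted count can behave quite differently from the complexity.

The problem of representing $K$-homology by finitely summable cycles goes back to Connes and to Douglas and Voiculescu~\cite{DV81}, who treated spheres. There are positive results for Fredholm modules over AF-algebras~\cite{Rav12}, Cuntz--Krieger algebras~\cite{GM15}, boundary crossed products of hyperbolic groups~\cite{EN18} and Ruelle algebras~\cite{Ger22}, and negative results for higher rank lattices~\cite{Pus11}. The work closest to ours is that of Lorenzo~\cite{Lor25}. He computes the index pairings of Cantor minimal systems through associated AF-algebras, and proves that the $K$-homology of an odometer crossed product is uniformly finitely summable. What is new here is a necessary and sufficient condition, for each class and each exponent $p>1$.

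We also recall that spectral triples extend to crossed products by equicontinuous actions~\cite{BMR10,HSWZ13}, a hypothesis which no infinite subshift satisfies. Latr\'emoli\`ere~\cite{Lat26} has recently removed it at the price of twisting the commutators. For aperiodic point sets, Bourne and Mesland~\cite{BM19} obtain $K$-homology classes as Kasparov products with triples on the transversal. Our triples are untwisted. They act on sums of orbit representations rather than on $L^2(X,\mu)$, while our lower bounds hold in every representation.

Several of our tools are borrowed. We use Connes' two-point modules for Cantor sets~\cite{Co94}, Berg's gradual exchange of orbits~\cite{Ber75}, and the random choice of markers in a word of Kempa and Kociumaka~\cite{KK19}. The principle that an index forces small eigenvalues is due to Vafa and Witten~\cite{VW84}. Estimating commutators along iterated partitions is in the spirit of Voiculescu's work on entropy~\cite{Voi91}.

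Section~\ref{sec:subshifts} describes the $K$-homology of $A$ and contains the combinatorics. The triples are built in Section~\ref{sec:triples}. In Section~\ref{sec:summability} we show that they are optimal and work out three families of examples. Section~\ref{sec:metric} deals with the metric.

\subsection*{Summary of the main results}

Call \emph{charge} a finitely additive, integer-valued function $\nu$ on the clopen subsets of $X$, and put
\[
 \nr{\nu}_n=\sum_w|\nu(w)|,
\]
where $w$ runs over the cylinder sets on the coordinates $[-n,n]$. The group $K^0(A)$ consists of the invariant charges, and $K^1(A)$ is the group of charges modulo coboundaries. Let $p>1$.

An even class $\nu$ is represented by a $p$-summable spectral triple on $A_\infty$ if and only if
\[
 \sum_{n\geq1} n^{-p-1}\nr{\nu}_n<\infty,
\]
and the same criterion holds for Fredholm modules (Theorem~\ref{thm:even}). An odd class is represented by a $p$-summable spectral triple on $A_\infty$ if and only if it contains a charge $\nu$ with
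\[
 \sum_{n\geq1} n^{-p}\nr{\nu}_n<\infty
\]
(Theorem~\ref{thm:odd}). For minimal $X$, every odd class satisfies this as soon as $D_X$ is $p$-summable (Theorem~\ref{thm:complexity}). In both parities, the triple can be chosen so that its Connes metric induces the weak-$*$ topology on the state space of $A$ (Theorem~\ref{thm:metric}).

For Sturmian and primitive substitution subshifts, it follows that one exponent suffices for the whole of $K$-homology. A non-zero even class of a Sturmian subshift is $p$-summable exactly when $p>2$, although the complexity is linear (Theorem~\ref{thm:sturm}). For a substitution the condition is $p>1-\log\beta/\log\lambda$, where $\lambda$ is the Perron eigenvalue and $\beta$ is the modulus of an eigenvalue determined by the class (Theorem~\ref{thm:subst}). An irreducible shift of finite type has classes of every dimension, and classes with no $\theta$-summable triple (Theorem~\ref{thm:sft}).

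\section{Subshifts and charges}
\label{sec:subshifts}

Throughout, $\mathcal A$ is a finite alphabet, $\sigma(x)_m=x_{m+1}$, and $X\subset\mathcal A^\Z$ is an infinite subshift. For $x,y$ in $\mathcal A^\Z$, we write $x\sim_n y$ if $x_m=y_m$ for $|m|\leq n$. The classes of this relation in $X$ are the \emph{cylinders of radius $n$}; they form a partition $\W_n$. We use the theorem of Fine and Wilf~\cite{FW65} in the following form: two sequences with periods $q$ and $q'$ which agree in $q+q'$ consecutive places are equal.

Let $M$ be the group of charges, and define $\partial\nu(U)=\nu(U)-\nu(\sigma U)$. Any integer function on $\W_n$ extends to a charge, by placing a point mass in each cylinder. An infinite sum of charges will always have finitely many non-zero terms on each clopen set. We denote orbit segments by
\[
 \seg{x;a,b}=\sum_{a\leq m<b}\delta_{\sigma^mx},\qquad \seg{x;b,a}=-\seg{x;a,b}\qquad(a\leq b),
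\]
so that $\partial\seg{x;a,b}=\delta_{\sigma^{b-1}x}-\delta_{\sigma^{a-1}x}$.

The sequence $\nr{\nu}_n$ is non-decreasing. So for $s>0$ and any integer $K\geq1$, the series $\sum_n n^{-s-1}\nr{\nu}_n$ and $\sum_j2^{-js}\nr{\nu}_{K2^j}$ converge together. We use this, for any non-decreasing sequence, without further comment. The letter $C$ denotes constants which may change from line to line but do not depend on the scales involved.

\subsection{$K$-homology}

Our convention is $ufu^*=f\circ\sigma^{-1}$. All spectral triples are over $A_\infty$, with a unital representation of $A$ on a separable Hilbert space $H$.

By the Pimsner--Voiculescu sequence~\cite{PV80}, $K_0(A)$ is the quotient of $C(X,\Z)$ by the functions $g-g\circ\sigma$. The group $K_1(A)$ consists of the invariant functions in $C(X,\Z)$, an invariant clopen set $U$ corresponding to $u1_U+1-1_U$. Since $C(X,\Z)$ is free abelian, so is $K_1(A)$. The universal coefficient theorem~\cite{RS87} then gives
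\[
 K^0(A)=\operatorname{Hom}(K_0(A),\Z)=\ker\partial .
\]
The charge of an even triple assigns to $U$ the index of $1_UD1_U\colon 1_UH^+\to1_UH^-$, and similarly for a Fredholm module.

An odd class is not determined by its index pairing, and we need a more careful description. Given an odd triple, let $P$ be the spectral projection of $D$ for $(0,\infty)$. Its class in $K^1(A)=\operatorname{Ext}(A)$ is that of the extension
\[
 \mathcal E=\{(T,a)\in B(H)\oplus A\mid T-Pa\text{ is compact}\}.
\]
Let $\mathcal E_0$ be the preimage of $C(X)$. The sequence $0\to\Z\to K_0(\mathcal E_0)\to C(X,\Z)\to0$ is exact and splits. Choose a homomorphism $d\colon K_0(\mathcal E_0)\to\Z$ extending the rank. If $Q$ is a projection with $Q-P1_U$ compact, we call $Q$ a \emph{lift} of $U$ and write $d(Q)$ for $d[(Q,1_U)]$. For two lifts of $U$, the difference $d(Q)-d(Q')$ is their relative index $\ind(Q,Q')$. Therefore
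\begin{equation}\label{eq:kappa}
 \nu(U)=d(Q)-d(uQu^*)
\end{equation}
does not depend on the lift $Q$ of $U$, and defines a charge. Another choice of $d$ differs from the first by a charge $\eta$, and changes $\nu$ by $\partial\eta$.

If $Q'$ lifts $\sigma U$, then $d(uQu^*)-d(Q')$ is the index of $Q'PuQ\colon QH\to Q'H$. So the class of $\nu$ modulo $\partial M$ can be computed from the extension alone. It is additive under direct sums and vanishes for split extensions. We obtain a homomorphism $\kappa\colon K^1(A)\to M/\partial M$. The next statement is a concrete form of the Pimsner--Voiculescu sequence in $K$-homology.

\begin{prop}
The map $\kappa$ is an isomorphism.
\end{prop}

\begin{proof}
Surjectivity is part of Theorem~\ref{thm:odd-triple} below. If $\kappa$ vanishes on $\mathcal E$, we may choose $d$ so that $\nu=0$. For invariant $U$, the index of $QuQ$ is $-\nu(U)=0$, so the index map $K_1(A)\to\Z$ vanishes. The kernel of $d$ is invariant under conjugation by $u$, and gives an equivariant section $C(X,\Z)\to K_0(\mathcal E_0)$. Being a unitary multiplier of $\mathcal E$, the operator $u$ acts trivially on $K_0(\mathcal E)$. The section therefore descends to a splitting of $0\to\Z\to K_0(\mathcal E)\to K_0(A)\to0$. By the universal coefficient theorem, an extension with these two properties has class zero.
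\end{proof}

\subsection{Invariant charges}

An invariant charge will be realized by matching pieces of nearby orbits.

\begin{defn}
Let $n$ be a power of $2$. A \emph{strip of scale $n$} is a triple $(x,y,k)$ with $x,y\in X$, $x\sim_{4n}y$ and $0\leq k\leq n$. Its charge is $\seg{x;0,k}-\seg{y;0,k}$. We call $x$ and $y$ its sides.
\end{defn}

\begin{prop}\label{prop:strips}
An invariant charge $\nu$ is the sum of at most $\nr{\nu}_{24}$ terms $\pm\delta_x$, $x\in X$, and of the charges of a family of strips. The number of these strips of scale at most $t$ is bounded by $C\sum_{2^i\leq t}2^{-i}\nr{\nu}_{102\cdot2^i}$.
\end{prop}

The factor $2^{-i}$ is the point of the statement. To gain it we need sparse markers which depend on few coordinates. Such markers do not exist in long periodic stretches, which we treat separately.

\begin{lemma}\label{lem:markers}
Let $\nu$ be invariant and let $n$ be a power of $2$. There are sets $Y_n,Z_n\subset X$, both unions of cylinders of radius $21n$, and a map $\psi_n\colon X\to\mathcal A^\Z$, constant on cylinders of radius $24n$, with the following properties.
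\begin{enumerate}
\item $\psi_n(x)\sim_{20n}x$. The sequence $\psi_n(x)$ has a period at most $n$ if $x\in Z_n$, and lies in $X$ otherwise. Also $Z_1=\emptyset$.
\item If $\sigma x\notin Y_n$, then $\psi_n(\sigma x)=\sigma\psi_n(x)$, and $x\in Z_n$ if and only if $\sigma x\in Z_n$.
\item If $x,\sigma x,\ldots,\sigma^{2n}x$ are all outside $Z_n$, then one of them is in $Y_n$.
\item $\sum_{w\in\W_{50n},\,w\subset Y_n}|\nu(w)|\leq4\nr{\nu}_{51n}/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a base point in each cylinder. For $n=1$, take $Y_1=X$ and let $\psi_1(x)$ be the base point of the cylinder of radius $20$ containing $x$.

For $n\geq2$, let $Z_n$ be the set of $x$ for which $x_{[-20n,20n]}$ has a period at most $n$. For such $x$, let $\psi_n(x)$ be the corresponding periodic extension, which is unique by Fine and Wilf. If $x$ and $\sigma^kx$ are in $Z_n$ with $0<k\leq n$, the same theorem gives $\psi_n(\sigma^kx)=\sigma^k\psi_n(x)$, and the points in between are in $Z_n$. Hence $n$ consecutive points of an orbit visit $Z_n\triangle\sigma Z_n$ at most twice.

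Put a total order on $\W_{20n}$. If $x,\ldots,\sigma^nx$ are all outside $Z_n$, they lie in $n+1$ distinct cylinders of radius $20n$. Let $Y'$ be the set of such $x$ for which the least of these cylinders is the first or the last, and let $Y_n=Y'\cup(Z_n\triangle\sigma Z_n)$. For part~3, look at a position where the least of the $2n+1$ cylinders occurs: it begins or ends a block of $n+1$ of them.

For $x\notin Z_n$, let $k\geq0$ be least with $\sigma^{-k}x\in Y_n$. By part~3, $k\leq2n$. Set $\psi_n(x)=\sigma^ky$, where $y$ is the base point of the cylinder of radius $22n$ containing $\sigma^{-k}x$. Parts 1 and 2 follow.

By invariance of $\nu$, the sum in part~4 is at most
\[
 \frac1n\sum_{w'\in\W_{51n}}|\nu(w')|\;\#\{0\leq k<n\mid\sigma^kw'\subset Y_n\}.
\]
If the order is chosen uniformly at random, a given point is in $Y'$ with probability at most $2/(n+1)$. Each count above then has mean at most $4$, so some order satisfies part~4.
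\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strips}]
Let $\alpha_n$ be the image of $\nu$ under $\psi_n$, a finitely supported charge on $\mathcal A^\Z$. It agrees with $\nu$ on cylinders of radius $20n$, so
\[
 \nu=\alpha_1+\sum_{n=1,2,4,\ldots}(\alpha_{2n}-\alpha_n).
\]
The term $\alpha_1$ supplies the point masses.

On $Z=Z_n\cap Z_{2n}$ we have $\psi_n=\psi_{2n}$. Let $Y=Y_n\cup Y_{2n}$. By parts 2 and 3 of the lemma, the first return time $r$ to $Y$ is at most $4n+1$ on $Y\setminus Z$, and each point of $X\setminus Z$ has visited $Y$ at most $4n$ steps earlier. So $X\setminus Z$ is partitioned by the sets $\sigma^kw$, where $w\in\W_{50n}$, $w\subset Y\setminus Z$ and $0\leq k<r(w)$. Note that $r$, $\psi_n$ and $\psi_{2n}$ are constant on such $w$. Using part~2 and the invariance of $\nu$, we get
\[
 \alpha_{2n}-\alpha_n=\sum_w\nu(w)\bigl(\seg{\psi_{2n}(w);0,r(w)}-\seg{\psi_n(w);0,r(w)}\bigr).
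\]
Cut each term into at most five pieces of length at most $n$, and exchange the sides when $\nu(w)<0$. By part~4, this gives at most $30\nr{\nu}_{102n}/n$ triples $(x,y,k)$. In each of them, both sides agree on $[-20n,20n]$ with one point of $X$. They are strips of scale $n$, except that a side may be a point outside $X$ with a period at most $2n$.

It remains to remove these points. Let $c$ be a periodic orbit outside $X$ which contains a side, and let $q$ be its least period. As $X$ is closed, $c$ occurs at finitely many scales. Let $n$ now be the largest of them, and choose $z\in c$ and $x_c\in X$ with $z\sim_{20n}x_c$. Replace each side $\sigma^az$, $0\leq a<q$, by $\sigma^ax_c$. The two points agree on $[-18n,18n]$. So when this is done for all $c$, every triple becomes a strip of its original scale.

Suppose that there were $N$ sides in $c$. Their contribution was $\sum_{i=1}^N\seg{z;a_i,b_i}$, with $a_i,b_i\in[0,3n]$. This sum is zero, because $\alpha_{n'}$ has no mass on $c$ for $n'=1$ and for $n'$ large. It has been replaced by
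\[
 g=\sum_{i=1}^N\seg{x_c;a_i,b_i},
\]
which we must subtract. Applying $\partial$ to the vanishing sum shows that the $a_i$ and the $b_i$ have the same residues modulo $q$, with multiplicities. Permuting the $b_i$ does not change $g$, so we may assume $a_i\equiv b_i$. Also $\sum_i(b_i-a_i)=0$, so we can order the terms to keep the partial sums $t_i$ of the $b_i-a_i$ in $[-3n,3n]$, with $t_0=t_N=0$. Then
\[
 g=\sum_{i=1}^N\bigl(\seg{x_c;a_i,t_{i-1}}-\seg{x_c;b_i,t_i}\bigr).
\]
The two intervals in each term lie in $[-3n,3n]$ and differ by a translation in $q\Z$. Corresponding points therefore agree on $[-17n,17n]$, and $-g$ is the charge of at most $6N$ strips of scale $n$. In all, each original triple accounts for at most twelve new strips, none of smaller scale.
\end{proof}

\subsection{Charges modulo coboundaries}

In the odd case we will find a good representative of a class at each scale separately. The next result assembles these into one.

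For a periodic orbit $c$ in $\mathcal A^\Z$, let $L(c)$ be the supremum of the $L$ such that $x\sim_Lz$ for some $x\in X$ and $z\in c$. It is infinite exactly when $c\subset X$. Given charges $d_0,d_1,\ldots$, we say that an orbit $c$ outside $X$ is \emph{seen} if, for some $n=2^j$, its least period is at most $n$ and there is $w\in\W_{11n}$ which agrees with a point of $c$ on $[-10n,10n]$ and has $d_{j+1}(w)\neq d_j(w)$.

\begin{prop}\label{prop:assemble}
Let $p>1$, and let $\nu,d_0,d_1,\ldots$ be charges such that
\begin{gather}
 \sum_j2^{j(1-p)}\Bigl(\nr{\nu-\partial d_j}_{11\cdot2^j}+2^{-j}\nr{d_{j+1}-d_j}_{11\cdot2^j}\Bigr)<\infty,\label{eq:H1}\\
 \sum_{c\text{ seen}}L(c)^{1-p}<\infty.\label{eq:H2}
\end{gather}
Then there is a charge $\eta$ with $\sum_nn^{-p}\nr{\nu-\partial\eta}_n<\infty$.
\end{prop}

The proof uses the Rauzy graph $\Gamma_m$. Its edges are the elements of $\W_m$, viewed as words of length $2m+1$, and an edge leads from its prefix to its suffix of length $2m$. For a vertex $v$, let $[v]$ be the set where $v$ occupies the coordinates $[1-m,m]$. Then $[v]$ is the union of the edges entering $v$, and $\sigma[v]$ is the union of those leaving it.

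\begin{proof}
Fix $n=2^j$, and put $\alpha_j=d_{j+1}-d_j$ and $\tau_j=\nr{\alpha_j}_{11n}/n+\nr{\partial\alpha_j}_{11n}$. By~\eqref{eq:H1}, $\sum_j2^{j(1-p)}\tau_j$ is finite. Choose $m\in(10n,11n]$ with
\[
 \nr{\alpha_j}_m-\nr{\alpha_j}_{m-1}\leq\nr{\alpha_j}_{11n}/n,
\]
and regard the positive and negative parts of $\alpha_j$ on $\W_m$ as flows on $\Gamma_m$. The inflow of the positive part at $v$ exceeds $\max(\alpha_j([v]),0)$ by
\[
 \frac12\Bigl(\sum_{w\subset[v]}|\alpha_j(w)|-|\alpha_j([v])|\Bigr).
\]
These excesses add up to at most $\frac12(\nr{\alpha_j}_m-\nr{\alpha_j}_{m-1})$. The same holds for outflows, and for the negative part. So for each of the two flows, the sum over $v$ of $|\text{inflow}-\text{outflow}|$ is at most $\tau_j$. Each is therefore a sum of at most $\tau_j/2$ directed walks and of some closed walks. After merging, the closed walks of a flow have no vertex in common. Call a closed walk \emph{short} if its length is at most $n$.

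The other walks of the two flows can be cut into at most $3\tau_j$ pieces of length at most $n$. Replace a piece of length $k$ by $\seg{x;0,k}$, where $x$ is a point in its first edge. This does not change its values on $\W_{9n}$.

A short walk spells out a periodic orbit $c$ with $L(c)>10n$, which is contained in $X$ or is seen. Different short walks at this scale give different orbits. For each orbit which occurs at some scale, fix $z_c\in c$ and $x_c\in X$ attaining $L(c)$, with $x_c=z_c$ if $c\subset X$. The signed contribution of $c$ to $\alpha_j$ is $\seg{z_c;0,q_j}$, where $q_j$ is a multiple of the least period and $|q_j|\leq2^j$. We set $q_j=0$ if $c$ does not occur at this scale. Put $Q_j=\sum_{i<j}q_i$, so that $|Q_j|\leq L(c)/5$. Replace the contribution by $\seg{x_c;Q_j,Q_{j+1}}$, which does not change its values on $\W_{8n}$. The replacements for $i<j$ add up to $\seg{x_c;0,Q_j}$. The coboundary of this segment is a difference of two point masses, and it vanishes on cylinders of radius at most $L(c)/2$.

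We have produced charges $\tilde\alpha_j$ which agree with $\alpha_j$ on $\W_{8\cdot2^j}$. Let $\eta=d_0+\sum_j(\alpha_j-\tilde\alpha_j)$. On $\W_{8\cdot2^j}$ it equals $d_j-\sum_{i<j}\tilde\alpha_i$, whence
\[
 \nr{\nu-\partial\eta}_{2^j}\leq\nr{\nu-\partial d_j}_{2^j}+6\sum_{i<j}\tau_i+2\,\#\{c\text{ seen}\mid L(c)<2^{j+1}\}.
\]
Multiply by $2^{j(1-p)}$ and sum over $j$.
\end{proof}

Condition~\eqref{eq:H2} will be checked by means of the following observation.

\begin{lemma}\label{lem:disjoint}
Let $i\geq2$, and let $z_1,\ldots,z_K$ be periodic sequences in distinct orbits, with periods at most $2^{i-2}$. Suppose that $w_a\in\W_{2^{i+1}}$ agrees with $z_a$ on $[-2^i,2^i]$ but not on $[-2^{i+1},2^{i+1}]$. Then the sets $\sigma^kw_a$, for $0\leq k<2^{i-1}$ and $1\leq a\leq K$, are pairwise disjoint.
\end{lemma}

\begin{proof}
A point of $\sigma^kw_a\cap\sigma^{k'}w_{a'}$ agrees with both $\sigma^kz_a$ and $\sigma^{k'}z_{a'}$ on $[-2^{i-1},2^{i-1}]$. These sequences are then equal, and $a=a'$. If $k\neq k'$, then $|k-k'|$ is a period both of $z_a$ and of the word $w_a$. This forces them to agree on $[-2^{i+1},2^{i+1}]$, a contradiction.
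\end{proof}

\section{Spectral triples}
\label{sec:triples}

For $x$ in $X$, the orbit representation $\pi_x$ on $\ell^2(\Z)$ is given by
\[
 \pi_x(f)e_m=f(\sigma^mx)e_m,\qquad\pi_x(u)e_m=e_{m+1}.
\]
We write $N_D(t)$ for the number of eigenvalues of $D$ in $[-t,t]$, with multiplicity. Thus $D$ is $p$-summable if and only if $\sum_j2^{-jp}N_D(2^j)$ is finite.

\begin{thm}\label{thm:even-triple}
Every invariant charge $\nu$ is the class of an even spectral triple with
\begin{equation}\label{eq:upper}
 N_D(t)\leq Ct\sum_{2^j\leq Ct}\ \sum_{i=0}^j2^{-i}\nr{\nu}_{102\cdot2^i},\qquad t\geq1.
\end{equation}
\end{thm}

\begin{proof}
We start from Proposition~\ref{prop:strips}. To dispose of the point masses, adjoin to $X$ a fixed point $*$ written in a new letter. Replace $\delta_x$ by $(x,*,1)$ and $-\delta_x$ by $(*,x,1)$, and count these finitely many triples as exceptional strips of scale~$1$. The strips now add up to the invariant charge $\nu-\nu(X)\delta_*$. It suffices to represent this charge. Indeed, $1_X$ is central and has bounded commutator with $D$, so $1_XD1_X$ then gives a triple for $X$, of class $\nu$, with counting function at most $N_D(t+C)$. Let $S(t)$ be the number of strips of scale at most $t$.

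\medskip\noindent\emph{Ends.}
To a strip $s=(x,y,k)$ of scale $n$ we attach two \emph{ends} $s^+$ and $s^-$. Each end $e$ has a pair of points, a length and a scale $n_e=n$:
\[
 (x_{s^+},y_{s^+},l_{s^+})=(\sigma^kx,\sigma^ky,n+k),\qquad(x_{s^-},y_{s^-},l_{s^-})=(y,x,n).
\]
The charge of $s$ is
\begin{equation}\label{eq:ends}
 \sum_{e=s^\pm}\ \sum_{-l_e<m<0}(\delta_{\sigma^mx_e}-\delta_{\sigma^my_e}).
\end{equation}
Invariance of the total charge says that $\sum_e(\delta_{x_e}-\delta_{y_e})=0$. Let $b_j$ be the part of this sum with $n_e\leq2^j$, and let $b_{-1}=0$. The remaining ends have $x_e\sim_{6\cdot2^j}y_e$, so $b_j$ vanishes on cylinders of radius $6\cdot2^j$. It is therefore a sum of at most $2S(2^j)$ terms $\delta_x-\delta_y$ with $x\sim_{6\cdot2^j}y$. For each such term, add a new strip $(x,y,0)$ of scale $2^j$. Its charge is zero.

We sort the set $E$ of all ends into finite sets $E_j$. Both ends of an old strip of scale $2^j$ go in $E_j$. For a new strip of scale $2^j$, put $s^-$ in $E_j$ and $s^+$ in $E_{j+1}$. Then
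\[
 \sum_{e\in E_j}(\delta_{x_e}-\delta_{y_e})=(b_j-b_{j-1})-b_j+b_{j-1}=0 .
\]
So there is a permutation $\rho$ of $E$, preserving each $E_j$, with $y_{\rho e}=x_e$. For $j\geq1$ and $e\in E_j$ we have $x_e\sim_{3\cdot2^j}y_e$. Hence all the points attached to one cycle of $\rho$ in $E_j$ agree on $[-3\cdot2^j,3\cdot2^j]$.

\medskip\noindent\emph{The operator.}
Let $H^+=H^-=\ell^2(E\times\Z)$, with the representations $\pi^+=\bigoplus_e\pi_{x_e}$ and $\pi^-=\bigoplus_e\pi_{y_e}$. For a permutation matrix $R$, choose a self-adjoint $K$ with $e^{iK}=R$ and $\nr{K}\leq\pi$, and put $R(t)=e^{i\min(t,1)K}$. We partition $E\times\Z$ into finite blocks, and give a unitary $V$ and a scalar $\Delta$ on each.
\begin{itemize}
\item A \emph{right block} is $\gamma\times\{m\}$, where $m\geq0$ and $\gamma\subset E_j$ is a cycle of $\rho$. Here $V=R(m/2^j)$, where $R$ is the matrix of $\rho$ on $\gamma$, and $\Delta=2^j+m$.
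\item A \emph{left block} is $\{(s^+,-l_{s^+}-m),(s^-,-l_{s^-}-m)\}$, where $m\geq0$ and $s$ is a strip of scale $n$. Here $V=R(m/n)$, where $R$ is the transposition, and $\Delta=n+m$.
\item A \emph{middle block} is a single site $(e,m)$ with $e\in E_j$ and $-l_e<m<0$. Here $V=1$ and $\Delta=\max(n_e,2^j+m)$.
\end{itemize}
The operators $V$ and $\Delta$ commute. On $H^+\oplus H^-$ we set
\[
 D=\begin{pmatrix}0&V^*\Delta\\V\Delta&0\end{pmatrix}.
\]
The line $\{e\}\times\Z$ has no site with $\Delta\leq t$ unless $n_e\leq t$, and then it has at most $5t$ of them. There are at most $C\sum_{2^j\leq t}S(2^j)$ such ends. This gives compact resolvent and~\eqref{eq:upper}.

\medskip\noindent\emph{Commutators.}
Since $n_e\leq 2^j\leq2n_e\leq n_e+l_e$ for $e\in E_j$, the function $\Delta$ changes by at most $1$ from one site of a line to the next. So $\nr{[\Delta,u]}\leq1$. The operator $u^*Vu-V$ is block diagonal. It vanishes except on right blocks with $m<2^j$, where its norm is at most $\pi/2^j$, and on left blocks with $1\leq m\leq n$, where its norm is at most $\pi/n$. Thus $\nr{[V,u]\Delta}\leq2\pi$. The same holds for $V^*$, and $[D,u]$ is bounded.

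Let $f$ be locally constant. We have $V\pi^+(f)=\pi^-(f)V$ on right blocks with $m\geq2^j$, because $y_{\rho e}=x_e$. The same holds on left blocks with $m\geq n$, because the two sites carry the same two points in opposite orders. On every other block of large enough scale, $\pi^+(f)$ and $\pi^-(f)$ are equal to one and the same scalar. So $[D,f]$ is supported on finitely many blocks.

\medskip\noindent\emph{The index.}
For clopen $U$, the operator $\pi^-(1_U)V\Delta\pi^+(1_U)$ is a direct sum over the blocks, and all but finitely many summands are invertible. Its index is the sum, over the blocks, of the rank of $\pi^+(1_U)$ minus the rank of $\pi^-(1_U)$. A left or right block contributes zero, since it carries the same points in $H^+$ and in $H^-$ up to order. By~\eqref{eq:ends}, the middle blocks contribute the total charge of the strips.
\end{proof}

The odd construction is much simpler.

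\begin{thm}\label{thm:odd-triple}
For every charge $\nu$, there is an odd spectral triple whose class is mapped to $\nu+\partial M$ by $\kappa$. It is $p$-summable for every $p>1$ such that $\sum_nn^{-p}\nr{\nu}_n<\infty$.
\end{thm}

\begin{proof}
Choose a point $x_w$ in each cylinder and let $\nu_j=\sum_{w\in\W_{2^j}}\nu(w)\delta_{x_w}$. Then $\nu=\nu_0+\sum_j(\nu_{j+1}-\nu_j)$. With $n=2^j$, the difference $\nu_{j+1}-\nu_j$ is a sum of $\nr{\nu}_{2n}$ terms $\delta_x-\delta_y$ with $x\sim_ny$. For each such term, take the representation $\pi_x\oplus\pi_y$ and the operator which acts at the site $m$ by
\[
 \begin{pmatrix}m&(n/2-|m|)_+\\(n/2-|m|)_+&-m\end{pmatrix}.
\]
For each term $\pm\delta_x$ of $\nu_0$, take $\pi_x$ and multiplication by $\pm(m-\frac12)$. Let $D$ be the direct sum. Then $\nr{[D,u]}\leq2$, and $[D,f]$ has finite rank for locally constant $f$. The eigenvalues of the matrix have opposite signs and modulus at least $\max(|m|,n/4)$. So the resolvent is compact, and each summand contributes at most $Cn^{1-p}$ to $\Tr|D|^{-p}$.

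On the summand of $\delta_x-\delta_y$, put $z_m=\sigma^mx$ for $m\geq1$ and $z_m=\sigma^my$ for $m\leq0$. On that of $\pm\delta_x$, put $z_m=\sigma^mx$. Let $Q(U)$ be the restriction of $P$ to the sites with $z_m\in U$. It differs from $P1_U$ by an operator of finite rank and is additive in $U$. We may thus choose $d$ with $d(Q(U))=0$ for all $U$. Then~\eqref{eq:kappa} equals $\ind(Q(\sigma U),uQ(U)u^*)$, which is the sum over the sites of the difference of the ranks. Only $m=1$ contributes, giving $1_U(x)-1_U(y)$ and $\pm1_U(x)$ respectively. The total is $\nu(U)$.
\end{proof}

\section{Summability}
\label{sec:summability}

We now show that these constructions cannot be improved. A $p$-summable Fredholm module means here a self-adjoint $F$ with $F^2-1$ compact and $[F,a]$ in the Schatten class $\mathcal L^p$ for all $a\in A_\infty$. A triple is $\theta$-summable if $e^{-tD^2}$ has finite trace for all $t>0$. We write $\nr{T}_{(k)}$ for the sum of the $k$ largest singular values of $T$.

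\begin{lemma}\label{lem:pinch}
For $n\geq1$, let $T_n=\sum_{w\in\W_n}1_wT1_w$. There is a locally constant unitary function $v$ such that, in any representation and for any bounded $T$,
\[
 \nr{T-T_n}_{(k)}\leq Cn\bigl(\nr{[T,u]}_{(k)}+\nr{[T,v]}_{(k)}\bigr).
\]
Likewise, $\nr{D-D_n}\leq Cn$ for any spectral triple.
\end{lemma}

\begin{proof}
Identify $\mathcal A$ with $\Z/r$ and let $v(x)=e^{2\pi ix_0/r}$. By orthogonality of characters, $T_n$ is the average of $g^*Tg$ over the unitaries
\[
 g=\prod_{|m|\leq n}(v\circ\sigma^m)^{a_m}=u^nv^{a_{-n}}u^{-1}v^{a_{1-n}}\cdots u^{-1}v^{a_n}u^n,\qquad0\leq a_m<r .
\]
Each is a product of at most $Cn$ factors $u^{\pm1}$ and $v$. Both estimates follow from the Leibniz rule.
\end{proof}

\subsection{Even classes}

\begin{thm}\label{thm:even}
Let $\nu$ be an invariant charge and $p>1$. The following are equivalent.
\begin{enumerate}
\item $\nu$ is the class of a $p$-summable even spectral triple.
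\item $\nu$ is the class of a $p$-summable even Fredholm module.
\item $\sum_nn^{-p-1}\nr{\nu}_n<\infty$.
\end{enumerate}
Moreover, $\nu$ has a triple with $N_D(t)=O(t^p)$ if and only if $\nr{\nu}_n=O(n^p)$. It has a $\theta$-summable triple if and only if $\log(1+\nr{\nu}_n)=o(n^2)$.
\end{thm}

\begin{proof}
For the triple of Theorem~\ref{thm:even-triple}, summing two geometric series gives
\[
 \sum_k2^{-kp}N_D(2^k)\leq C\sum_i2^{-ip}\nr{\nu}_{102\cdot2^i}.
\]
So 3 implies 1. The sign of a $p$-summable $D$ is a $p$-summable Fredholm module~\cite{SWW98}, so 1 implies 2.

Assume 2. The kernel of $1_wF1_w$ in $1_wH$ has dimension at least $|\nu(w)|$, so $\dim\ker F_n\geq\nr{\nu}_n$. Let $k_0$ be the rank of the spectral projection of $F$ for $(-\frac12,\frac12)$. Then $F-F_n$ is bounded below by $\frac12$ on a subspace of dimension at least $\nr{\nu}_n-k_0$. Put
\[
 a_k=k^{-1}\bigl(\nr{[F,u]}_{(k)}+\nr{[F,v]}_{(k)}\bigr).
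\]
By Lemma~\ref{lem:pinch}, $a_k\geq1/(Cn)$ for $1\leq k\leq\nr{\nu}_n-k_0$. Hence
\[
 \sum_nn^{-p-1}\nr{\nu}_n\leq Ck_0+\sum_k\ \sum_{n:\,Cna_k\geq1}n^{-p-1}\leq Ck_0+C\sum_ka_k^p .
\]
This is finite by Hardy's inequality, which proves 3.

For an even triple of class $\nu$, we have in the same way $\dim\ker D_n\geq\nr{\nu}_n$. On this kernel $\nr{D\xi}\leq Cn\nr{\xi}$, so
\[
 \nr{\nu}_n\leq N_D(Cn).
\]
Together with~\eqref{eq:upper}, this gives the last two statements.
\end{proof}

\subsection{Odd classes}

\begin{thm}\label{thm:odd}
Let $p>1$. A class in $K^1(A)=M/\partial M$ is represented by a $p$-summable spectral triple if and only if it contains a charge $\nu$ with $\sum_nn^{-p}\nr{\nu}_n<\infty$.
\end{thm}

The condition is then sufficient for odd Fredholm modules too, but we do not claim that it is necessary for them.

The proof uses a standard fact. Let $G$ and $G'$ be self-adjoint with compact resolvent, and suppose $\nr{G-G'}\leq b$. Then their positive spectral projections differ by a compact operator, and the modulus of their relative index is at most $N_G(b)$. Indeed, up to sign this index is the spectral flow of $G+t(G'-G)$, whose eigenvalues move with speed at most $b$.

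\begin{proof}
Sufficiency is Theorem~\ref{thm:odd-triple}. Conversely, let $D$ be $p$-summable, and let $d$ and $\nu$ be as in~\eqref{eq:kappa}. We check the hypotheses of Proposition~\ref{prop:assemble}.

For $n=2^j$, let
\[
 G_j=\frac1n\sum_{k=0}^{n-1}u^kD_{13n}u^{-k}.
\]
This operator commutes with $1_w$ for $w\in\W_{12n}$. By Lemma~\ref{lem:pinch}, $\nr{G_j-D}\leq Cn$, and
\[
 \nr{uG_ju^*-G_j}=n^{-1}\nr{u^nD_{13n}u^{-n}-D_{13n}}\leq b
\]
for some $b>0$ independent of $j$. One of the $n$ disjoint intervals $[3kb-b,3kb+b]$, $0\leq k<n$, contains at most $N_D(Cn)/n$ eigenvalues of $G_j$. Subtract its midpoint from $G_j$. The properties above persist, and now $N_{G_j}(b)\leq N_D(Cn)/n$.

Let $P_j$ be the positive spectral projection of $G_j$. Let $d_j$ be a charge with $d_j(w)=d(P_j1_w)$ for $w\in\W_{12n}$. For $w\in\W_{11n}$, we have
\begin{align*}
 (\nu-\partial d_j)(w)&=\ind(P_j1_{\sigma w},\,uP_ju^*1_{\sigma w}),\\
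 (d_{j+1}-d_j)(w)&=\ind(P_{j+1}1_w,\,P_j1_w).
\end{align*}
Apply the standard fact on each of the spaces $1_{\sigma w}H$ and $1_wH$, and sum over $w$. We get
\[
 \nr{\nu-\partial d_j}_{11n}\leq N_D(Cn)/n,\qquad\nr{d_{j+1}-d_j}_{11n}\leq N_D(Cn),
\]
which gives~\eqref{eq:H1}. We also see that if $d_{j+1}(w)\neq d_j(w)$, then $G_j$ has an eigenvalue in $[-Cn,Cn]$ on $1_wH$. In that case $1_wH$ contains a unit vector $\xi$ with $\nr{D\xi}\leq Cn$.

We turn to~\eqref{eq:H2}. Fix $0<\eps<(p-1)/p$. Let $c$ be seen, let $n$, $w$ and $z\in c$ witness this, and take $\xi$ as above. Define $I$ by $2^I\leq L(c)<2^{I+1}$. The cylinder $w$ is covered by the disjoint sets
\[
 U_i=\{x\in X\mid x\sim_{2^i}z,\ x\not\sim_{2^{i+1}}z\},\qquad5n<2^i\leq2^I .
\]
So for one of these, say $i=I-h$, we have $\nr{1_{U_i}\xi}\geq C^{-1}2^{-\eps h}$. Put $m=2^{i+1}$. As $D_m$ commutes with the cylinders of radius $m$,
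\[
 \Bigl(\sum_{w'\in\W_m}\nr{D1_{w'}\xi}^2\Bigr)^{1/2}\leq\nr{D_m\xi}+Cm\leq C2^i .
\]
Comparing the two estimates, we find $w_c\in\W_m$ contained in $U_i$ and a unit vector $\xi_c\in1_{w_c}H$ with $\nr{D\xi_c}\leq C2^{i+\eps h}$.

Now fix $(i,h)$ and consider all the orbits $c$ which led to this pair. By Lemma~\ref{lem:disjoint}, the vectors $u^k\xi_c$, $0\leq k<2^{i-1}$, are orthonormal. They satisfy $\nr{Du^k\xi_c}\leq\Lambda$, with $\Lambda=C2^{i+\eps h}$. Each has at least half of its squared norm in the spectral subspace for $[-2\Lambda,2\Lambda]$, so there are at most $2N_D(2\Lambda)$ of them. The number of these orbits is thus at most $2^{2-i}N_D(2\Lambda)$. For $R\geq1$ we have $\sum_i2^{-ip}N_D(R2^i)\leq CR^p$, so
\[
 \sum_{c\text{ seen}}L(c)^{1-p}\leq C\sum_{h\geq0}2^{h(1-p)}\sum_{i\geq0}2^{-ip}N_D(C2^{i+\eps h})\leq C\sum_{h\geq0}2^{h(1-p+\eps p)}<\infty.
\]
\end{proof}

The counting function of the operator $D_X$ of~\cite{JP16} is the complexity function of $X$. So the convergence hypothesis below says that $D_X$ is $p$-summable.

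\begin{thm}\label{thm:complexity}
Let $p>1$. Suppose that $X$ has no non-trivial invariant clopen subset, and that $\sum_nn^{-p-1}\#\W_n<\infty$. Then every class in $K^1(A)$ is represented by a $p$-summable spectral triple. In particular, this holds for all $p>1$ if $X$ is linearly recurrent or Sturmian.
\end{thm}

\begin{proof}
Point masses satisfy the criterion of Theorem~\ref{thm:odd}, so it is enough to treat a charge $\nu$ with $\nu(X)=0$. The kernel of $g\mapsto g-g\circ\sigma^{-1}$ on real locally constant functions consists of the constants. By linear algebra, $\nu=\partial\chi$ for a real-valued finitely additive $\chi$.

For $n=2^j$, choose $m\in(11n,12n]$ with $\#\W_m-\#\W_{m-1}\leq\#\W_{12n}/n$. Let $d_j$ be a charge with $d_j(w)=\lfloor\chi(w)\rfloor$ on $\W_m$. Comparing with $\chi$ gives $\nr{d_{j+1}-d_j}_{11n}\leq2\#\W_{24n}$. Consider a vertex $v$ of $\Gamma_m$ with $a$ incoming and $a'$ outgoing edges. The integer $(\nu-\partial d_j)([v])$ is a sum of $a$ fractional parts minus a sum of $a'$ fractional parts. Its modulus is therefore at most $(a-1)+(a'-1)$. Summing over $v$,
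\[
 \nr{\nu-\partial d_j}_{11n}\leq2(\#\W_m-\#\W_{m-1})\leq2\#\W_{12n}/n .
\]
This proves~\eqref{eq:H1}.

For the seen orbits with $2^i\leq L(c)<2^{i+1}$, apply Lemma~\ref{lem:disjoint} to the cylinders around points attaining $L(c)$. The disjoint sets obtained are unions of cylinders of radius $3\cdot2^i$. So there are at most $2^{1-i}\#\W_{3\cdot2^i}$ such orbits, and~\eqref{eq:H2} follows. We conclude by Proposition~\ref{prop:assemble} and Theorem~\ref{thm:odd}. Linearly recurrent and Sturmian subshifts are minimal and have $\#\W_n=O(n)$; see~\cite[Section~2]{JP16}.
\end{proof}

The examples which follow show that even classes are not controlled by the complexity in this way. We say that a class is \emph{$p$-summable} if it satisfies the equivalent conditions of Theorem~\ref{thm:even}.

\subsection{Shifts of finite type}

\begin{thm}\label{thm:sft}
Let $X$ be the edge shift of an irreducible finite graph which is not a single cycle. For every real $s\geq1$, there is an even class which, for $p>1$, is $p$-summable if and only if $p>s$. There is also an even class with no finitely summable Fredholm module and no $\theta$-summable spectral triple.
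\end{thm}

\begin{proof}
Let $a,b$ be distinct first return loops at a vertex. For a loop $c$, let $\omega(c)=\seg{c^\infty;0,|c|}$, which is an invariant charge. Put
\[
 \eta_k=\omega(a^{k+1}b)-\omega(a^kb)-\omega(a).
\]
In the cyclic word $a\cdot a^kb$, a factor of length at most $k$ starting in the first $a$ matches one of $a^\infty$, and one starting elsewhere matches one of $(a^kb)^\infty$. So $\eta_k$ vanishes on $\W_n$ when $2n+1\leq k$. Given integers $m_j\geq0$, we can therefore form $\nu=\sum_{j\geq2}m_j\eta_{2^j}$, and $\nr{\nu}_n\leq C\sum_{2^j\leq2n}2^jm_j$.

For $k=2^j$, the set where $ba^kb$ starts at the origin has charge $-m_j$, and $k$ consecutive translates of it are disjoint. Hence $\nr{\nu}_{C2^j}\geq2^jm_j$. It follows that $\nu$ is $p$-summable if and only if $\sum_j2^{j(1-p)}m_j<\infty$. Take $m_j=\lceil2^{j(s-1)}\rceil$ for the first statement and $m_j=\lceil\exp(4^j)\rceil$ for the second.
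\end{proof}

\subsection{Substitutions}

Let $\varphi$ be a primitive substitution with infinite subshift $X$. We assume that $\varphi$ is proper: the words $\varphi(a)$ have a common first letter and a common last letter. Up to conjugacy, which preserves $A_\infty$, this is no loss of generality~\cite{DHS99}. Let $B_{ab}$ be the number of occurrences of $a$ in $\varphi(b)$, and let $\lambda$ be the Perron eigenvalue of $B$.

We recall two results of~\cite{DHS99}, which rest on Moss\'e's recognizability theorem~\cite{Mos96}. The sets $\sigma^k\varphi^j\{x\mid x_0=a\}$, for $a\in\mathcal A$ and $0\leq k<|\varphi^j(a)|$, form a clopen partition $\mathcal P_j$ of $X$. The formula $v_j(a)=\nu(\varphi^j\{x\mid x_0=a\})$ identifies the invariant charges with the sequences of integer vectors such that $v_j=Bv_{j+1}$ for all $j\geq0$.

\begin{thm}\label{thm:subst}
Let $\nu$ be a non-zero even class. Let $\beta$ be the least modulus of an eigenvalue of $B$ in whose generalized eigenspace $v_0$ has a non-zero component. Then $0<\beta\leq1$, and for $p>1$ the class $\nu$ is $p$-summable if and only if
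\[
 p>1-\frac{\log\beta}{\log\lambda}.
\]
\end{thm}

\begin{proof}
The lengths $|\varphi^j(a)|$ are comparable to $\lambda^j$. By properness, $\mathcal P_j$ refines $\W_n$ for $j\geq1$ and $n\leq\lambda^j/C$. Applying recognizability $j$ times, we see that $\W_n$ refines $\mathcal P_j$ for $n\geq C\lambda^j$. The sum of $|\nu|$ over $\mathcal P_j$ is comparable to $\lambda^j|v_j|$. So $\nu$ is $p$-summable if and only if $\sum_j\lambda^{j(1-p)}|v_j|<\infty$.

The $v_j$ lie in the eventual range of $B$. On this space $B$ is invertible, so $\beta>0$ and $v_j=B^{-j}v_0$. By the Jordan form, $|v_j|$ is comparable to $j^l\beta^{-j}$ for some $l\geq0$. As the $v_j$ are non-zero integer vectors, $\beta\leq1$. The series converges exactly when $\lambda^{1-p}<\beta$.
\end{proof}

Suppose that $B$ is unimodular with irreducible characteristic polynomial. Then $K^0(A)=\Z^{\mathcal A}$. By Galois conjugation, a non-zero integer vector has a component in every eigenspace, so all non-zero even classes have the same critical exponent.

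On three letters there are two cases. If two eigenvalues are not real, then $\lambda\beta^2=1$ and the exponent is $3/2$. If all are real, the exponent is transcendental. Indeed, suppose that $\log\beta=-r\log\lambda$ with $r>0$ rational. This is a multiplicative relation between two of the roots. Applying a cyclic permutation of the roots twice, we get $\log\lambda=-r^3\log\lambda$, which is absurd. So the ratio is irrational, and the Gelfond--Schneider theorem applies.

\subsection{Sturmian systems}

Let $X$ be the Sturmian subshift coding the rotation by an irrational $\theta\in(0,1)$, and let $\mu$ be its invariant measure. The set $U=\{x\mid x_0=1\}$ corresponds to an arc of length $\theta$.

\begin{thm}\label{thm:sturm}
We have $K^0(A)\cong\Z^2$. For every $\theta$, each non-zero even class has a spectral triple with $N_D(t)=O(t^2)$, and is $p$-summable if and only if $p>2$.
\end{thm}

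\begin{proof}
The cylinders of radius $n$ correspond to the arcs cut out by $2n+2$ consecutive points of the orbit of $0$. Suppose that $w$ is the arc from $i\theta$ to $(i+s)\theta$, where $0<|s|\leq2n+1$. Then $\mu(w)=r+s\theta$ for an integer $r$. Comparing jumps and integrals, we see that $1_w-r$ is a sum of $|s|$ translates of $\operatorname{sgn}(s)1_U$. So an invariant charge with $\nu(X)=a$ and $\nu(U)=b$ satisfies
\[
 \nu(w)=ra+sb=a\mu(w)+s(b-a\theta).
\]
Every pair $(a,b)$ arises, by composing $\mu$ with a homomorphism $\Z+\theta\Z\to\Z$. The formula gives $\nr{\nu}_n=O(n^2)$.

Let $q$ be the denominator of a convergent of $\theta$, and take $n=2q$. At least $2q$ of the $4q+2$ arcs are shorter than $1/(2q)$. These have $|s|\geq q$, since $\operatorname{dist}(s\theta,\Z)>1/(2q)$ for $0<|s|<q$~\cite{Khi97}. Therefore $\nr{\nu}_{2q}\geq2|b-a\theta|q^2-|a|$. If $\nu\neq0$, then $b-a\theta\neq0$ and $\sum_nn^{-3}\nr{\nu}_n$ diverges. Now apply Theorem~\ref{thm:even}.
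\end{proof}

\section{The Connes metric}
\label{sec:metric}

The Connes distance between two states of $A$ is the supremum of $|\phi(a)-\phi'(a)|$ over the $a\in A_\infty$ with $\nr{[D,a]}\leq1$. By Rieffel's criterion~\cite{Rie98}, it is a bounded metric inducing the weak-$*$ topology when the image of this set in $A/\C$ is totally bounded. We show that this requirement costs nothing in summability. As in~\cite{CI07}, we use two-point modules with large constants added to their operators.

\begin{thm}\label{thm:metric}
Let $p>1$. If a class in $K^0(A)$ or $K^1(A)$ is represented by a $p$-summable spectral triple, then it is represented by a $p$-summable spectral triple whose Connes metric induces the weak-$*$ topology on the state space of $A$.
\end{thm}

\begin{proof}
Enumerate the ordered pairs $(x,y)$ of distinct points in a countable dense subset of $X$. For the $i$-th pair, let $n=1+\min\{|m|:x_m\neq y_m\}$. Take $\pi_x\oplus\pi_y$ and the operator acting at the site $m$ by
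\[
 \begin{pmatrix}2^i+n+|m|&(n-|m|)_+\\(n-|m|)_+&2^i+n+|m|\end{pmatrix}.
\]
Let $D'$ be the direct sum. The eigenvalues of this matrix are at least $2^i+|m|$, so $D'$ is positive and $p$-summable. We have $\nr{[D',u]}\leq2$. If $f$ is constant on cylinders of radius $r$, then $f(\sigma^mx)\neq f(\sigma^my)$ forces $n-|m|\leq r+1$. So $\nr{[D',f]}\leq2(r+1)\nr{f}$.

Let $a=\sum_kf_ku^k$ satisfy $\nr{[D',a]}\leq1$, and put $a'=\sum_kkf_ku^k$. On the sites $m\geq0$ of a summand $\pi_x$, the operators $[D',a]$ and $\pi_x(a')$ have the same compression. The matrix entries of $\pi_x(a')$ are continuous in $x$, so this compression has norm at most $1$ for every $x\in X$. Translating $x$ gives $\nr{\pi_x(a')}\leq1$. The family of all $\pi_x$ is faithful, so $\nr{a'}\leq1$. It follows that $|k|\,\nr{f_k}\leq1$, and that $t\mapsto\sum_ke^{ikt}f_ku^k$ is $1$-Lipschitz. Hence the Fej\'er means of $a$ converge to $a$ at a rate independent of $a$.

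The entry of $[D',a]$ from the site $-k$ of $\pi_y$ to the site $0$ of $\pi_x$ is $nf_k(y)-(n-|k|)_+f_k(x)$. Therefore
\[
 n\,|f_k(x)-f_k(y)|\leq1+|k|\,\nr{f_k}\leq2 .
\]
By the Arzel\`a--Ascoli theorem, each $f_k$ ranges over a totally bounded set, modulo constants when $k=0$. With the uniform convergence of the Fej\'er means, this shows that $D'$ satisfies Rieffel's criterion.

Finally, add $D'$ to the given triple in the odd case, and add $\bigl(\begin{smallmatrix}0&D'\\D'&0\end{smallmatrix}\bigr)$ in the even case. The new summand is $p$-summable and has class zero. The commutator norms of the sum are at least those of $D'$, so the criterion still holds.
\end{proof}

\end{document}
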